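\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\G}{\mathcal G}
\newcommand{\RF}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{A construction of the Ricci flow from\\ functional inequalities for the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Ricci flow on a closed manifold can be constructed from the heat flow and optimal transport alone. Run the heat flow of a metric for a time $\tau$, pass to the smallest metric for which the gradient estimate (equivalently, the transport estimate) holds, and repeat. A single step is the transformation of Gigli and Mantegazza. As $\tau\to0$, the iterates and their curvature tensors converge uniformly to those of the Ricci flow on every compact time interval before the first singular time. Up to diffeomorphisms the error is of order $\tau$, which is optimal.

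The iteration itself never breaks down. For each $\tau$ it yields a time-discrete super-Ricci flow which is defined for all times.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Setting}

Lower bounds on the Ricci curvature can be read off from the heat flow. They are equivalent to gradient estimates and to contraction estimates for transport distances \cite{vRS,BGL}, and in this form they extend to metric measure spaces \cite{AGS}. If the metric varies in time, the same estimates characterize super-Ricci flows. This is due to McCann \& Topping \cite{MT} for manifolds, see also Haslhofer \& Naber \cite{HN}, and to Kopfer \& Sturm \cite{KS1} for time-dependent metric measure spaces, building on \cite{Stu}. In \cite{KS2}, Kopfer \& Sturm added local Poincar\'e, logarithmic Sobolev and Harnack inequalities to the list.

The goal behind this theory is a description of the Ricci flow itself which does not refer to the curvature tensor. Recent works single out Ricci flows among super-Ricci flows by asking that suitable inequalities be asymptotically sharp, see \cite{ELS,FHS} and the survey \cite{Sur}. These are tests which apply to a given family of spaces. They do not produce the flow from its initial datum.

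A construction was proposed by Gigli \& Mantegazza \cite{GM}. They embed a space into its Wasserstein space by means of the heat kernel at time $\tau$ and pull back the length structure. The resulting family of metrics is tangent to the Ricci flow at $\tau=0$, but it is not the Ricci flow and has no semigroup property. It was studied further in \cite{BLM,EJ}, and a related embedding in \cite{Car}. The natural question is whether the Ricci flow is recovered by iterating the construction with small time steps. Evolving a distance by the transport distance of Markov kernels also appears among the open problems of Ollivier \cite{Oll}, and such iterations are in use on networks under the name of Ricci flow \cite{NLLG}. We answer the question affirmatively for the construction of \cite{GM}.

\medskip

In the whole paper, $M$ is a closed connected manifold of dimension $n\ge2$, and \emph{metric} means smooth Riemannian metric. A metric $g$ defines a distance $d_g$, the $L^2$-Kantorovich-Wasserstein distance $W_g$, the heat semigroup $P_t=P^g_t=e^{t\Delta_g}$, the heat kernel $p_t(x,y)$, and the probability measures $\nu_{x,t}=p_t(x,\cdot)\,\vol_g$. For a family $(g(t))_t$ we write $P_{t,s}$ for the heat propagator and $\hat P_{t,s}$ for its dual on measures.

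\begin{thm}[\cite{MT,KS1}]
For a smooth family of metrics $g(t)$ the following are equivalent:
\begin{enumerate}
\item[\bf(i)] The family is a super-Ricci flow, that is,
\begin{equation}\tag{{\bf E1}}
\partial_tg\ge-2\,\Ric .
\end{equation}
\item[\bf(ii)] For all $s<t$ and all probability measures $\mu,\nu$
\begin{equation}\label{E2}\tag{{\bf E2}}
W_{g(s)}(\hat P_{t,s}\mu,\hat P_{t,s}\nu)\le W_{g(t)}(\mu,\nu).
\end{equation}
\item[\bf(iii)] For all $s<t$ and all $u\in C^\infty(M)$
\begin{equation}\label{E3}\tag{{\bf E3}}
|\nabla P_{t,s}u|^2_{g(t)}\le P_{t,s}\big(|\nabla u|^2_{g(s)}\big).
\end{equation}
\end{enumerate}
\end{thm}

Let us freeze the heat flow and regard these inequalities as conditions on the later metric. Given $g$ and $\tau>0$, we look for a metric $g'$ with
\begin{align}
W_g(\nu_{x,\tau},\nu_{y,\tau})&\le d_{g'}(x,y)&&\forall x,y\in M,\label{F2}\tag{{\bf F2}}\\
|\nabla P_\tau u|_{g'}^2&\le P_\tau\big(|\nabla u|_g^2\big)&&\forall u\in C^\infty(M).\label{F3}\tag{{\bf F3}}
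\end{align}
For $v\in T_xM$ put
\begin{equation}\label{defG}
\G_\tau(g)(v,v):=\sup_{u\in C^\infty(M)}\Big\{2\,d(P_\tau u)(v)-P_\tau\big(|\nabla u|_g^2\big)(x)\Big\}.
\end{equation}
Since $|\omega|_{g'}^2=\sup_v\{2\omega(v)-g'(v,v)\}$, the estimate \eqref{F3} holds if and only if $g'\ge\G_\tau(g)$. The supremum in \eqref{defG} equals $\int|\nabla\phi_v|^2d\nu_{x,\tau}$, where $\phi_v$ solves the elliptic equation
\begin{equation}\label{phi}
\int\langle\nabla\phi_v,\nabla u\rangle\,d\nu_{x,\tau}=d(P_\tau u)(v)\qquad\forall u\in C^\infty(M).
\end{equation}
This is the definition used in \cite{GM}.

\begin{thm}[\cite{GM}]
$\G_\tau(g)$ is a smooth Riemannian metric. Its distance is the length distance induced by $(x,y)\mapsto W_g(\nu_{x,\tau},\nu_{y,\tau})$. Along every $g$-geodesic $\gamma$, almost everywhere,
$$\partial_\tau\G_\tau(g)(\dot\gamma,\dot\gamma)\big|_{\tau=0}=-2\,\Ric(\dot\gamma,\dot\gamma).$$
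\end{thm}

Thus $\G_\tau(g)$ is the smallest solution both of \eqref{F2} and of \eqref{F3}. From \eqref{defG} we see that, for diffeomorphisms $\psi$ and numbers $\lambda>0$,
\begin{equation}\label{natural}
\G_\tau(\psi^*g)=\psi^*\G_\tau(g),\qquad \G_{\lambda\tau}(\lambda g)=\lambda\,\G_\tau(g).
\end{equation}
The object of this paper is the iteration
\begin{equation}\label{scheme}
g_0^\tau:=g,\qquad g_{k+1}^\tau:=\G_\tau(g_k^\tau)\qquad(k=0,1,2,\dots).
\end{equation}
Each step can be phrased in terms of the distance alone, because $\vol_g$ is the Hausdorff measure and $P_t$ is the gradient flow of the Cheeger energy. The iterates exist for all $k$. Composing \eqref{F2} and \eqref{F3} shows that they satisfy \eqref{E2} and \eqref{E3} exactly, with the products $P_\tau^{g_{k-1}^\tau}\cdots P_\tau^{g_j^\tau}$ as propagators.

\subsection{Summary of the main results}

Norms $\|\cdot\|_{C^j}$ and $\|\cdot\|_{C^{j,\alpha}}$ of tensors on $M$ refer to a fixed finite atlas of relatively compact charts.

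\begin{thm}\label{main}
Let $(g(t))_{t\in[0,T_{\max})}$ be the maximal Ricci flow on $M$ with $g(0)=g$. For every $T<T_{\max}$ and $\eps\in(0,1)$ there are $\tau_0>0$ and $C$ such that the following hold whenever $\tau\le\tau_0$ and $k\tau\le T$.
\begin{enumerate}
\item[\bf(i)] The iterates \eqref{scheme} satisfy
$$\big\|g^\tau_k-g(k\tau)\big\|_{C^0}+\big\|\Rm(g_k^\tau)-\Rm(g(k\tau))\big\|_{C^0}\le C\tau^{1-\eps}.$$
\item[\bf(ii)] There are diffeomorphisms $\psi_k$ of $M$ with
$$\big\|(\psi_k)_*g_k^\tau-g(k\tau)\big\|_{C^0}\le C\tau,\qquad \big\|(\psi_k)_*g_k^\tau-g(k\tau)\big\|_{C^2}\le C\tau^{1-\eps}.$$
\end{enumerate}
\end{thm}

\begin{remark}
a) The order $\tau$ in {\bf(ii)} cannot be improved, see Example \ref{sphere}.

b) Tangency at $\tau=0$ does not suffice for such a result. The explicit Euler step $g\mapsto g-2\tau\Ric$ is also tangent to the Ricci flow. Its linearization at a flat metric multiplies a transverse traceless mode of frequency $\xi$ by $1-\tau|\xi|^2$, so it is unstable for every $\tau$.
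\end{remark}

What distinguishes $\G_\tau$ is that it also follows the Ricci flow for metrics whose curvature oscillates on the scale $\sqrt\tau$. Let $\RF_\tau(g)$ denote the Ricci flow at time $\tau$ starting from $g$. We call a set $\B$ of metrics \emph{bounded} if $\|g\|_{C^2}$ and $\|g^{-1}\|_{C^0}$ are bounded on $\B$.

\begin{thm}\label{onestep}
For every bounded set $\B$ there are $\tau_0>0$ and $C$ such that
$$\big|\G_\tau(g)-\RF_\tau(g)\big|_g\le C\tau^2\qquad\forall g\in\B,\ \tau\le\tau_0.$$
\end{thm}

No derivative of the curvature enters here, although the second time derivative of $\RF_\tau(g)$ involves $\nabla^2\Ric$.

The {\bf proof} of Theorem \ref{main} has three parts. In Section 2 we derive Theorem \ref{onestep} from the deficit in the gradient estimate. In Section 3 we use the local Poincar\'e inequality to show that $\G_\tau$ gains one derivative in harmonic coordinates. This upgrades Theorem \ref{onestep} to an estimate for derivatives and prevents a loss of regularity along the iteration. In Section 4 we view the iteration as a Ricci flow which receives a small kick at each time $k\tau$, and we sum the effects of the kicks in DeTurck's gauge.

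\medskip

The iteration also recovers the distances, the heat propagator, and the singular time.

\begin{cor}\label{cor}
In the situation of Theorem \ref{main} the following hold.
\begin{enumerate}
\item[\bf(i)] $\big|\log\big(d_{g_k^\tau}(x,y)/d_{g(k\tau)}(x,y)\big)\big|\le C\tau^{1-\eps}$ for all $x\ne y$.
\item[\bf(ii)] $\big\|P_\tau^{g^\tau_{k-1}}\cdots P_\tau^{g^\tau_0}u-P_{k\tau,0}u\big\|_{L^2}\le C_u\,\tau^{1-\eps}$ for every $u\in C^\infty(M)$.
\item[\bf(iii)] $T_{\max}$ is the supremum of all $T'$ with
$$\limsup_{\tau\to0}\ \max_{k\tau\le T'}\ \max_M\,|\Rm(g_k^\tau)|_{g_k^\tau}<\infty.$$
\end{enumerate}
\end{cor}

\begin{remark}
To our knowledge, the link between $\G_\tau$ and the Ricci flow was so far limited to the tangency proven in \cite{GM}, and no iteration based on optimal transport was known to converge to the Ricci flow. Results of a similar kind are the convergence of thresholding to mean curvature flow \cite{Eva} and of the Bergman iteration to the K\"ahler-Ricci flow \cite{Ber}. Those proofs use comparison principles for a scalar equation, which are not available here.

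Our theorem concerns smooth initial data and times before $T_{\max}$. Example \ref{collapse} shows that the iteration can pass through a singular time and continue in a lower dimension. We do not prove convergence beyond $T_{\max}$ in general. Nor do we treat singular initial spaces, where a single step need not remove a singularity \cite{EJ}.
\end{remark}

\subsection{Preliminaries}

We collect the standard estimates which will be used.

\begin{lma}[\cite{LY,Ham93,BGL}]\label{heat}
Assume $\Ric\ge-K g$ with $K\ge0$. There is $C=C(n,K)$ such that for $0<t\le1$:
\begin{enumerate}
\item Positive solutions of the heat equation satisfy $|\nabla\log u|^2-2\partial_t\log u\le C/t$.
\item Solutions with $0<u\le A$ satisfy $t|\nabla\log u|^2\le C\log(A/u)$.
\item The local Poincar\'e inequality $P_t(u^2)-(P_tu)^2\le Ct\,P_t(|\nabla u|^2)$ holds.
\item $P_t\big(d^2(x,\cdot)\big)(x)\le Ct$.
\item If $|\Rm|\le1$, $\mathrm{inj}\ge1$ and $t\ge\frac14$, then $C^{-1}e^{-Cd^2(x,y)}\le p_t(x,y)\le Ce^{-d^2(x,y)/C}$.
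\end{enumerate}
\end{lma}

\begin{lma}[\cite{Ham82,Shi,CK}]\label{shi}
If $|\Rm(g)|\le K$, then $\RF_s(g)$ exists for $0\le s\le c(n)/K$ and satisfies $|\Rm|\le2K$ and $|\nabla\Rm|\le C(n)K/\sqrt s$. If a Ricci flow satisfies $|\Rm|\le1$ on $[0,1]$, and $|\nabla^j\Rm|\le1$ for $j\le\ell$ at time $0$, then $|\nabla^j\Rm|\le C(n,\ell)$ on $[0,1]$ for $j\le\ell$.
\end{lma}

\begin{lma}[\cite{HH}]\label{chart}
Assume
\begin{equation}\label{A}\tag{{\bf A}}
\mathrm{inj}(M,g)\ge1,\qquad|\nabla^j\Rm|\le1\quad\text{for }0\le j\le\ell.
\end{equation}
Then every point is the centre of a harmonic chart, defined on a ball $B_{r_0}\subset\mathbb R^n$, in which $\frac12\delta_{ij}\le g_{ij}\le2\delta_{ij}$ and $\|g_{ij}\|_{C^{\ell+1,1/2}}\le C$. Here $r_0$ and $C$ depend only on $n$ and $\ell$.
\end{lma}

We also use the Schauder estimates for linear parabolic equations and for systems with scalar principal part \cite{LSU}, and the interpolation inequality between H\"older norms on a ball,
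\begin{equation}\label{interp}
\|f\|_{C^{\sigma}}\le C\|f\|_{C^0}^{1-\sigma/\sigma'}\|f\|_{C^{\sigma'}}^{\sigma/\sigma'}\qquad(0\le\sigma<\sigma').
\end{equation}
On tensors, $\Delta$ is the connection Laplacian. The symbol $S*S'$ stands for a sum of contractions of $S\otimes S'$ with bounded coefficients.

\section{The one-step estimate}

In this section $\B$ is a bounded set, $g\in\B$ and $\tau\le\tau_0\le1$. The constants $C$ and $\tau_0$ depend only on $\B$. In particular $|\Rm|\le C$. Norms, derivatives and the heat flow refer to $g$, and we use $g$ to identify vectors with covectors and $2$-tensors with endomorphisms.

\begin{lma}\label{energy}
Let $(E_s)_{s\in[0,\tau]}$ be a smooth family of tensor fields with
$$E_0=0,\qquad(\partial_s-\Delta)E=F+\Div H,\qquad|F|\le A,\qquad|H|\le A\sqrt\tau.$$
Then $|E|\le CA\tau$ and $\int_0^\tau P_{\tau-s}\big(|\nabla E_s|^2\big)\,ds\le CA^2\tau^2$.
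\end{lma}

\begin{proof}
Put $e=\sup|E|$, fix $x\in M$ and $t\le\tau$, and write $p=p_{t-s}(x,\cdot)$. We have
$$(\partial_s-\Delta)|E|^2=-2|\nabla E|^2+2\langle F+\Div H,E\rangle.$$
Integration against $p$ and integration by parts give
$$|E_t|^2(x)=2\int_0^t\!\!\int\Big[\big(-|\nabla E|^2+\langle F,E\rangle-\langle H,\nabla E\rangle\big)p-\langle H,\nabla p\otimes E\rangle\Big]d\vol\,ds.$$
Integrating Lemma \ref{heat}(1) against $p$ yields $\int|\nabla p|^2/p\le C/(t-s)$, hence $\int|\nabla p|\le C(t-s)^{-1/2}$. Together with $2|H||\nabla E|\le|H|^2+|\nabla E|^2$ we obtain
$$|E_t|^2(x)+\int_0^tP_{t-s}\big(|\nabla E_s|^2\big)(x)\,ds\le A^2\tau^2+CA\tau e.$$
Taking the supremum gives $e\le CA\tau$, and then the second claim follows.
\end{proof}

\subsection{From the gradient estimate to a linear equation}

Let $b_s$ be the family of symmetric $2$-tensors which solves
\begin{equation}\label{b}
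(\partial_s-\Delta)b=-\Ric\,b-b\,\Ric,\qquad b_0=g.
\end{equation}
In probabilistic terms, $b_s$ is the mean square of the damped parallel transport along Brownian motion. We will not need this interpretation. By the maximum principle $|b|\le C$. Thus Lemma \ref{energy}, applied to $b-g$, gives
\begin{equation}\label{best}
|b_s-g|\le C\tau,\qquad\int_0^\tau P_{\tau-s}\big(|\nabla b_s|^2\big)\,ds\le C\tau^2.
\end{equation}
For small $\tau_0$ we therefore have $\frac12g\le b_s\le2g$.

\begin{Prop}\label{Gb}
$0\le b_\tau-\G_\tau(g)\le C\tau^2g$.
\end{Prop}

\begin{proof}
Given $u\in C^\infty(M)$, put
$$\omega_s=dP_su,\qquad V_s=b_s^{-1}\omega_s,\qquad\Theta_s=\langle\omega_s,V_s\rangle.$$
By Bochner's formula, $(\partial_s-\Delta)\omega=-\Ric\,\omega$. Using $\nabla_i\omega=(\nabla_ib)V+b\nabla_iV$ in an orthonormal frame, we compute
\begin{align*}
\partial_s\Theta&=2\langle\partial_s\omega,V\rangle-\langle(\partial_sb)V,V\rangle,\\
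\Delta\Theta&=2\langle\Delta\omega,V\rangle-\langle(\Delta b)V,V\rangle+2\sum_i\langle b\nabla_iV,\nabla_iV\rangle.
\end{align*}
In the difference, the curvature terms $-2\langle\Ric\,\omega,V\rangle+\langle(\Ric\,b+b\,\Ric)V,V\rangle$ cancel, since $bV=\omega$. By Duhamel's formula,
\begin{equation}\label{deficit}
P_\tau\big(|\nabla u|^2\big)-\langle\omega_\tau,b_\tau^{-1}\omega_\tau\rangle=2\int_0^\tau P_{\tau-s}\Big(\sum_i\langle b\nabla_iV,\nabla_iV\rangle\Big)ds=:D(u)\ge0.
\end{equation}
Hence $b_\tau$ satisfies \eqref{F3}, and so $\G_\tau(g)\le b_\tau$.

For the other inequality, fix $x\in M$ and take coordinates $y$ from the fixed atlas, translated so that $y(x)=0$. For $\xi\in T_x^*M$ put
$$u=\zeta(y)\,\xi_k\Big(y^k+\tfrac12\Gamma_{ij}^k(x)y^iy^j\Big).$$
Here $\zeta$ is a cutoff function equal to $1$ near $0$, whose radius depends only on the atlas. The function $u$ depends linearly on $\xi$, and $du(x)=\xi$, $\nabla^2u(x)=0$. Since $g$ is bounded in $C^2$, we have $|\nabla^ju|\le C|\xi|$ for $j\le3$. In particular $|\nabla^2u|\le C|\xi|\,d(x,\cdot)$, and Lemma \ref{heat}(4) gives
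\begin{equation}\label{hessu}
\int_0^\tau P_{\tau-s}\big(|\nabla^2u|^2\big)(x)\,ds\le C\tau^2|\xi|^2.
\end{equation}
By the maximum principle, $|\omega_s|\le C|\xi|$. Thus $E_s=\omega_s-du$ satisfies $E_0=0$ and
$$|(\partial_s-\Delta)E|=|\Delta\,du-\Ric\,\omega_s|\le C|\xi|,$$
so that Lemma \ref{energy} applies to $E$. Moreover $b\nabla V=\nabla E+\nabla^2u-(\nabla b)V$ and $|V|\le C|\xi|$. Lemma \ref{energy}, \eqref{best} and \eqref{hessu} now yield
$$D(u)(x)\le C\tau^2|\xi|^2,\qquad|\omega_\tau(x)-\xi|\le C\tau|\xi|.$$
By the second estimate, the linear map $\xi\mapsto\omega_\tau(x)$ is invertible for small $\tau_0$. Given $v\in T_xM$, choose $\xi$ with $\omega_\tau(x)=b_\tau v$. Then $|\xi|\le C|v|$. Inserting the corresponding $u$ into \eqref{defG} and using \eqref{deficit}, we find
$$\G_\tau(g)(v,v)\ge2b_\tau(v,v)-b_\tau(v,v)-D(u)(x)\ge b_\tau(v,v)-C\tau^2|v|^2.\qedhere$$
\end{proof}

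\subsection{From the linear equation to the Ricci flow}

\begin{Prop}\label{bR}
$|b_\tau-\RF_\tau(g)|\le C\tau^2$.
\end{Prop}

\begin{proof}
Let $\gamma_s=\RF_s(g)$, with connection $\nabla^s=\nabla+A_s$, Laplacian $\Delta_s$ and Ricci tensor $R_s$. By Lemma \ref{shi}, $|R|\le C$ and $|\nabla^sR|\le C/\sqrt s$. Since $\partial_s\gamma=-2R$ and $\partial_sA=\gamma^{-1}*\nabla^sR$, it follows that
$$|\gamma_s-g|\le Cs,\qquad|A_s|\le C\sqrt s.$$
The Ricci tensor evolves by $\partial_sR=\Delta_sR+\Rm(\gamma_s)*R$, and the last term is bounded. As $\nabla\gamma^{-1}=A*\gamma^{-1}$, we have
$$\Delta_sR=\nabla_i\big(\gamma^{ij}\nabla_j^sR\big)+A*\nabla^sR.$$
Therefore $(\partial_s-\Delta)R=F+\Div H$ with $|F|\le C$ and
$$H^i=\gamma^{ij}\nabla^s_jR-g^{ij}\nabla_jR=(\gamma^{-1}-g^{-1})*\nabla^sR+A*R,\qquad|H|\le C\sqrt s.$$
On the other hand, $\dot b=\partial_sb$ solves the linear equation in \eqref{b} with initial value $-2\Ric=-2R_0$. Hence $|\dot b|\le C$ and $|(\partial_s-\Delta)\dot b|\le C$. Lemma \ref{energy} applies to $E=\dot b+2R$ and gives $|E|\le C\tau$. Finally, $b_\tau-\gamma_\tau=\int_0^\tau E_s\,ds$.
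\end{proof}

Propositions \ref{Gb} and \ref{bR} prove Theorem \ref{onestep}.

\section{The smoothing estimate}

In Subsections 3.1 and 3.2 we take $\tau=1$ and assume \eqref{A} for some integer $\ell$. Constants depend only on $n$ and $\ell$ unless stated otherwise. In particular they do not depend on the diameter of $M$. We fix $x_0\in M$ and write
$$\nu_x=\nu_{x,1},\qquad\rho=1+d(x_0,\cdot).$$

\subsection{From local Poincar\'e inequality to a weighted energy estimate}

The next lemma is an estimate of Agmon type \cite{Agm} for equation \eqref{phi}.

\begin{lma}\label{agmon}
There is $a_0\in(0,1]$ with the following property. Let $x\in M$, $0\le a\le a_0$ and $w=e^{a\rho}$. If smooth functions $\phi,\sigma$ and a smooth vector field $Z$ satisfy
$$\int\langle\nabla\phi,\nabla u\rangle\,d\nu_x=\int\big(\sigma u+\langle Z,\nabla u\rangle\big)\,d\nu_x\qquad\forall u\in C^\infty(M),$$
then $\|w\nabla\phi\|\le C\big(\|w\sigma\|+\|wZ\|\big)$, where $\|\cdot\|$ is the norm of $L^2(\nu_x)$.
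\end{lma}

\begin{proof}
By Lemma \ref{heat}(3), $\|f\|\le c\|\nabla f\|$ whenever $\int f\,d\nu_x=0$, with $c=c(n)\ge1$. Put $a_0=1/(8c)$. After adding a constant to $\phi$ we may assume $\int w\phi\,d\nu_x=0$. Then $\|w\phi\|\le c\|w\nabla\phi\|+ca\|w\phi\|$, so that $\|w\phi\|\le2c\|w\nabla\phi\|$. By density, the equation may be tested with the Lipschitz function $u=w^2\phi$. This gives
$$\|w\nabla\phi\|^2\le2a\|w\phi\|\|w\nabla\phi\|+\|w\sigma\|\|w\phi\|+\|wZ\|\big(\|w\nabla\phi\|+2a\|w\phi\|\big).$$
The first term on the right is at most $\frac12\|w\nabla\phi\|^2$, and the claim follows.
\end{proof}

\subsection{From heat kernel bounds to the gain of a derivative}

We work in the chart of Lemma \ref{chart} centred at $x_0$, and we put
$$q_x(y)=\frac{p_1(x,y)}{p_1(x_0,y)},\qquad\text{so that}\quad\nu_x=q_x\,\nu_{x_0}.$$

\begin{lma}\label{kernel}
For every $\theta>0$ there are $r>0$ and $C$, depending on $n,\ell,\theta$, such that for all $y\in M$
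$$e^{-\theta\rho(y)}\le q_x(y)\le e^{\theta\rho(y)}\quad(x\in B_r),\qquad\big\|x\mapsto q_x(y)\big\|_{C^{\ell+3,1/2}(B_r)}\le Ce^{\theta\rho(y)}.$$
\end{lma}

\begin{proof}
Fix $y$ and put $u(x,t)=p_t(x,y)$. Apply Lemma \ref{heat}(2) to $u(\cdot,\frac14+\cdot)$ and use the Gaussian bounds of Lemma \ref{heat}(5). This gives $|\nabla\log u|(x,1)\le C(1+d(x,y))$. Hence $|\log q_x(y)|\le Cr\rho(y)$ for $x\in B_{2r}$ and $r\le r_0/2$. Choosing $r$ with $Cr\le\theta$ proves the first claim, even on $B_{2r}$.

By Lemma \ref{heat}(1), $\partial_t\log u\ge-C$ for $\frac12\le t\le1$. Therefore
$$u(x,t)\le Cu(x,1)\le Ce^{\theta\rho(y)}u(x_0,1)\qquad\text{on }B_{2r}\times[\tfrac12,1].$$
In harmonic coordinates $u$ solves $\partial_tu=g^{ij}\partial_i\partial_ju$. The coefficients do not depend on time and are bounded in $C^{\ell+1,1/2}$. The interior Schauder estimate yields the second claim.
\end{proof}

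\begin{thm}\label{gain}
There are $r>0$ and $C$ such that, in the chart of Lemma \ref{chart},
$$\big\|\G_1(g)_{ij}\big\|_{C^{\ell+2,1/2}(B_r)}\le C.$$
\end{thm}

\begin{proof}
Put $\theta=a_0/(2\ell+9)$ and take $r$ from Lemma \ref{kernel}. Write $\nu=\nu_{x_0}$ and $\|F\|_a=\|e^{a\rho}F\|_{L^2(\nu)}$. By Lemma \ref{heat}(5) and Bishop's volume bound, $\|1\|_2\le C$.

Let $x\in B_r$ and $\theta\le a\le a_0$, and suppose that
\begin{equation}\label{eqZ}
\int\langle\nabla\phi,\nabla u\rangle\,q_x\,d\nu=\int\big(\sigma u+\langle Z,\nabla u\rangle\big)\,d\nu\qquad\forall u\in C^\infty(M).
\end{equation}
Apply Lemma \ref{agmon} with exponent $a-\theta/2$ and data $\sigma/q_x$, $Z/q_x$. Since $q_x^{\pm1}\le e^{\theta\rho}$, we get
\begin{equation}\label{loss}
\|\nabla\phi\|_{a-\theta}\le C\big(\|\sigma\|_a+\|Z\|_a\big).
\end{equation}

Let $V_i(x)=\nabla\phi_{\partial_i}$ be the vector field on $M$ given by \eqref{phi}. It depends smoothly on $x$, and
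\begin{equation}\label{Gij}
\G_1(g)_{ij}(x)=\int\langle V_i(x),V_j(x)\rangle\,q_x\,d\nu.
\end{equation}
Below, $\partial^\beta$ denotes derivatives with respect to $x$. Differentiating \eqref{phi} shows that the gradient field $\partial^\beta V_i$ solves \eqref{eqZ} with
\begin{equation}\label{data}
\sigma=\partial^\beta\partial_iq_x,\qquad Z=-\sum_{\gamma<\beta}\binom\beta\gamma\,\partial^{\beta-\gamma}q_x\;\partial^\gamma V_i.
\end{equation}
By Lemma \ref{kernel}, every derivative of $q$ of order at most $\ell+3$ is bounded by $Ce^{\theta\rho}$. Multiplication by such a derivative thus lowers the index of the norm by $\theta$, and so does \eqref{loss}. By induction on $|\beta|$,
\begin{equation}\label{Vbeta}
\|\partial^\beta V_i(x)\|_{a_0-2(|\beta|+1)\theta}\le C\qquad(|\beta|\le\ell+2,\ x\in B_r).
\end{equation}
In particular, all these derivatives are bounded in $\|\cdot\|_{3\theta}$. By the mean value theorem, those of order at most $\ell+1$ are Lipschitz in $x$ with respect to this norm.

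Now let $|\beta|=\ell+2$ and $x,x'\in B_r$. The difference $\partial^\beta V_i(x')-\partial^\beta V_i(x)$ solves \eqref{eqZ} at $x$ with the data
$$\sigma(x')-\sigma(x),\qquad Z(x')-Z(x)-(q_{x'}-q_x)\,\partial^\beta V_i(x'),$$
where $\sigma$ and $Z$ are given by \eqref{data}. After expanding, each term contains either a difference of a derivative of $q$ of order at most $\ell+3$, or a difference of a derivative of $V_i$ of order at most $\ell+1$. By Lemma \ref{kernel} and \eqref{Vbeta}, the data are bounded by $C|x-x'|^{1/2}$ in $\|\cdot\|_{2\theta}$. So \eqref{loss} gives
$$\|\partial^\beta V_i(x')-\partial^\beta V_i(x)\|_\theta\le C|x-x'|^{1/2}.$$

Thus $x\mapsto V_i(x)$ is bounded in $C^{\ell+2,1/2}$ with respect to $\|\cdot\|_\theta$. By Lemma \ref{kernel}, the same holds for $x\mapsto q_x$ with respect to the norm $\sup e^{-\theta\rho}|\cdot|$. The right hand side of \eqref{Gij} is a bounded trilinear form for these norms, and Leibniz's rule concludes the proof.
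\end{proof}

\subsection{From the gain of a derivative to curvature bounds}

\begin{Def}
A metric is called \emph{$(\ell,\tau)$-regular} if $|\nabla^j\Rm|\le\tau^{-1-j/2}$ for $1\le j\le\ell$.
\end{Def}

This property is invariant under diffeomorphisms. The point of the next result is that it is reproduced with the same constant.

\begin{Prop}\label{kick}
Let $\B$ be bounded and $\ell\ge4$. There are $\tau_0>0$ and $C$ such that the following hold for $\tau\le\tau_0$ and every $(\ell,\tau)$-regular $g\in\B$.
\begin{enumerate}
\item The tensor $\kappa=\G_\tau(g)-\RF_\tau(g)$ satisfies
$$|\nabla^j\kappa|\le C\tau^{2-j/2-2j/\ell}\qquad(0\le j\le3),$$
where norm and connection are those of $\RF_\tau(g)$.
\item $\G_\tau(g)$ is $(\ell,\tau)$-regular.
\end{enumerate}
\end{Prop}

\begin{proof}
Curvature, diameter and volume are controlled on $\B$. By Cheeger's lemma, the injectivity radius is bounded from below on $\B$. We replace $g$ by $\tau^{-1}g$ and use \eqref{natural}, so that the time step becomes $1$. For small $\tau_0$ the rescaled metric satisfies \eqref{A}. Its Ricci flow $\gamma_s$ satisfies $|\Rm|\le C\tau\le1$ for $s\in[0,1]$. Theorem \ref{onestep} is invariant under this rescaling and gives $|\kappa|\le C\tau^2$.

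We work in the ball $B_r$ of Theorem \ref{gain} around an arbitrary point. By Lemma \ref{shi}, $|\nabla^j\Rm(\gamma_s)|\le C$ for $j\le\ell$. The coordinate derivatives $\partial^j\Ric$ differ from $\nabla^j\Ric$ by terms which involve at most $j$ derivatives of $\gamma$ and are affine in those of order $j$. Hence $\partial_s\gamma=-2\Ric$, Gronwall's lemma and induction on $j$ give $\|\gamma_s\|_{C^\ell}\le C$. Together with Theorem \ref{gain} we obtain $\|\kappa\|_{C^\ell}\le C$. By \eqref{interp},
\begin{equation}\label{kappaj}
\|\kappa\|_{C^j}\le C\tau^{2-2j/\ell}\qquad(0\le j\le3).
\end{equation}
The Christoffel symbols of $\gamma_1$ are bounded in $C^2$, so the same bounds hold for covariant derivatives. Scaling back proves (1).

Since $\ell\ge4$, \eqref{kappaj} gives $\|\kappa\|_{C^2}\le C\tau$. Thus $\G_1(g)=\gamma_1+\kappa$ is uniformly positive definite in the chart, and its curvature is bounded by $C\tau$. By Theorem \ref{gain}, the components of this curvature are bounded in $C^{\ell,1/2}$. Another application of \eqref{interp} gives
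$$\big\|\Rm(\G_1(g))\big\|_{C^\ell}\le C\tau^{1/(2\ell+1)}.$$
For small $\tau_0$, the covariant derivatives of order at most $\ell$ are therefore bounded by $1$. Scaling back proves (2).
\end{proof}

\section{The convergence of the iteration}

From now on, $g(t)$ is the Ricci flow of Theorem \ref{main} and $T<T_{\max}$. Given $\eps\in(0,1)$, we choose $\alpha\in(0,1)$ and $\ell\ge4$ with
$$\alpha/2+6/\ell\le\eps.$$
Constants may depend on these data, but never on $\tau$ or $k$.

\subsection{From Schauder estimates to stability in DeTurck's gauge}

Let $\bar\nabla$ and $\bar\Gamma$ be the connection and the Christoffel symbols of $g(t)$. For a family of metrics $\hat g=g(t)+h$ put $W^k=\hat g^{ij}(\hat\Gamma^k_{ij}-\bar\Gamma^k_{ij})$. The Ricci-DeTurck equation $\partial_t\hat g=-2\Ric(\hat g)+\mathcal L_W\hat g$ takes the form
\begin{equation}\label{RDT}
\partial_th=\hat g^{ij}\bar\nabla_i\bar\nabla_jh+\Phi(t,x,h,\bar\nabla h),
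\end{equation}
with $\Phi$ smooth and $\Phi(t,x,0,0)=0$, see \cite{DeT,Shi}. If $h$ solves \eqref{RDT} for $t\ge s$ and
\begin{equation}\label{chi}
\partial_t\chi_t=-W_t\circ\chi_t,\qquad\chi_s=\mathrm{id},
\end{equation}
then $\chi_t^*\hat g(t)=\RF_{t-s}(\hat g(s))$. We write $\cN_{t,s}$ for the solution operator of \eqref{RDT}.

The following lemma is an elementary version of the stability results of Simon \cite{Sim} and Koch \& Lamm \cite{KL}.

\begin{lma}\label{stab}
There are $\delta>0$ and $C_0\ge1$ with the following property. Let $0\le s<t\le T$, and let $h,h'$ be smooth symmetric $2$-tensors of $C^{2,\alpha}$-norm at most $\delta$. Then $\cN_{t,s}h$ and $\cN_{t,s}h'$ exist and are smooth, and
\begin{align}
\|\cN_{t,s}h\|_{C^{2,\alpha}}&\le C_0\|h\|_{C^{2,\alpha}},\label{S1}\\
\|\cN_{t,s}h-\cN_{t,s}h'\|_{C^0}&\le C_0\|h-h'\|_{C^0},\label{S2}\\
\|\cN_{t,s}h-\cN_{t,s}h'\|_{C^{2,\alpha}}&\le C_0(t-s)^{-1-\alpha/2}\|h-h'\|_{C^0}.\label{S3}
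\end{align}
\end{lma}

\begin{proof}
Fix $T'\in(T,T_{\max})$ and use parabolic H\"older spaces on $M\times[s,T']$. Write \eqref{RDT} as $(\partial_t-L)h=Q(h)$, where $L$ is the linearization at $0$. By Schauder theory, $u\mapsto\big((\partial_t-L)u,u(s)\big)$ is an isomorphism from $C^{2+\alpha,1+\alpha/2}$ onto $C^{\alpha,\alpha/2}\times C^{2,\alpha}$. Its inverse is bounded uniformly in $s\le T$. Near $0$ we have
$$\|Q(u)-Q(u')\|_{C^{\alpha,\alpha/2}}\le C\big(\|u\|+\|u'\|\big)\|u-u'\|,$$
with the norms of $C^{2+\alpha,1+\alpha/2}$ on the right. For small $\delta$, the contraction principle gives a solution whose norm is at most $C\|h\|_{C^{2,\alpha}}$. It is smooth by parabolic regularity. This proves \eqref{S1}.

The difference $u$ of two such solutions satisfies a linear system
$$\partial_tu=a^{ij}\bar\nabla_i\bar\nabla_ju+B*\bar\nabla u+B'*u.$$
Here $a$ is uniformly positive definite, and $a,B,B'$ are bounded in $C^{\alpha,\alpha/2}$. It follows that $\partial_t|u|^2\le a^{ij}\bar\nabla_i\bar\nabla_j|u|^2+C|u|^2$, and the maximum principle gives \eqref{S2}. The interior Schauder estimate on parabolic cylinders of radius comparable to $\sqrt{t-s}$ then gives \eqref{S3}.
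\end{proof}

Decreasing $\delta$ if necessary, we may assume that
$$\B=\big\{g(t)+h:\ t\in[0,T],\ h\text{ smooth},\ \|h\|_{C^{2,\alpha}}\le\delta\big\}$$
is a bounded set of metrics.

\subsection{From one-step estimates to convergence}

\begin{proof}[Proof of Theorem \ref{main}]
Write $g_k=g_k^\tau$ and $t_k=k\tau$. We construct diffeomorphisms $\psi_k$ and tensors $h_k$ such that
\begin{equation}\label{Hk}\tag{{\bf H}$_k$}
g_k=\psi_k^*\big(g(t_k)+h_k\big),\qquad\|h_k\|_{C^{2,\alpha}}\le\delta/C_0,\qquad g_k\text{ is $(\ell,\tau)$-regular}.
\end{equation}
For $k=0$ and small $\tau$ this holds with $\psi_0=\mathrm{id}$ and $h_0=0$. Assume that the construction has been carried out up to the index $k$, and that $t_{k+1}\le T$.

\medskip\noindent\emph{The next step.}
The metric $\hat g_k=g(t_k)+h_k$ belongs to $\B$ and is $(\ell,\tau)$-regular. Put
$$\tilde h_{k+1}=\cN_{t_{k+1},t_k}h_k,\qquad\tilde g=g(t_{k+1})+\tilde h_{k+1}.$$
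By \eqref{S1}, $\|\tilde h_{k+1}\|_{C^{2,\alpha}}\le\delta$. Let $\chi$ be the diffeomorphism obtained from \eqref{chi} on $[t_k,t_{k+1}]$, so that $\RF_\tau(\hat g_k)=\chi^*\tilde g$. Define
$$\psi_{k+1}=\chi\circ\psi_k,\qquad e_{k+1}=\chi_*\big(\G_\tau(\hat g_k)-\RF_\tau(\hat g_k)\big),\qquad h_{k+1}=\tilde h_{k+1}+e_{k+1}.$$
By \eqref{natural},
$$g_{k+1}=\psi_k^*\,\G_\tau(\hat g_k)=\psi_{k+1}^*\big(g(t_{k+1})+h_{k+1}\big).$$
This metric is $(\ell,\tau)$-regular by Proposition \ref{kick}(2). It remains to estimate $h_{k+1}$.

\medskip\noindent\emph{The size of the kick.}
Write $e=e_{k+1}$, and let $\tilde\nabla$ and $\tilde\Gamma$ belong to $\tilde g$. Since $\chi$ is an isometry from $\RF_\tau(\hat g_k)$ to $\tilde g$, Proposition \ref{kick}(1) gives
$$|\tilde\nabla^je|\le C\tau^{2-j/2-2j/\ell}\qquad(0\le j\le3).$$
The symbols $\tilde\Gamma$ are bounded in $C^{1,\alpha}$. Hence $\|e\|_{C^2}\le C\tau^{1-4/\ell}$, and the components of $\tilde\nabla^2e$ have Lipschitz constant at most $C\tau^{1/2-6/\ell}$. By interpolation, their $C^{0,\alpha}$-norm is at most $C\tau^{1-\alpha/2-6/\ell}$. Moreover
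$$\partial^2e=\tilde\nabla^2e+\tilde\Gamma*\partial e+\partial\tilde\Gamma*e+\tilde\Gamma*\tilde\Gamma*e,$$
and the last three terms have $C^{0,\alpha}$-norm at most $C\|e\|_{C^2}$. We conclude that
\begin{equation}\label{eest}
\|e_{k+1}\|_{C^0}\le C\tau^2,\qquad\|e_{k+1}\|_{C^{2,\alpha}}\le C\tau^{1-\eps}.
\end{equation}
The same bounds, with the same constant, hold for $e_1,\dots,e_k$.

\medskip\noindent\emph{Summation of the kicks.}
We have $h_0=0$ and $\cN_{t_{k+1},t_i}\tilde h_i=\cN_{t_{k+1},t_{i-1}}h_{i-1}$. Therefore
$$\tilde h_{k+1}=\sum_{i=1}^k\big(\cN_{t_{k+1},t_i}h_i-\cN_{t_{k+1},t_i}\tilde h_i\big).$$
Both $h_i$ and $\tilde h_i$ have $C^{2,\alpha}$-norm at most $\delta$, and their difference is $e_i$. Thus \eqref{S2}, \eqref{S3} and \eqref{eest} give
$$\|\tilde h_{k+1}\|_{C^0}\le Ck\tau^2\le C\tau,\qquad\|\tilde h_{k+1}\|_{C^{2,\alpha}}\le C\tau^2\sum_{j=1}^\infty(j\tau)^{-1-\alpha/2}\le C\tau^{1-\alpha/2}.$$
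Adding \eqref{eest}, we arrive at
\begin{equation}\label{hest}
\|h_{k+1}\|_{C^0}\le C\tau,\qquad\|h_{k+1}\|_{C^{2,\alpha}}\le C\tau^{1-\eps}.
\end{equation}
The constant is determined by $\B$, $C_0$, $T$, $\alpha$ and $\ell$. If $\tau_0$ is so small that $C\tau_0^{1-\eps}\le\delta/C_0$, the induction closes. Now \eqref{hest} proves {\bf(ii)}.

\medskip\noindent\emph{Removal of the gauge.}
By construction, $\psi_k$ is the value at time $t_k$ of the flow $\Psi_t$ of a piecewise smooth time-dependent vector field $-W_t$. On $[t_i,t_{i+1}]$, the field $W_t$ belongs to the metric $g(t)+\cN_{t,t_i}h_i$. It has the form $\hat g^{-1}*\hat g^{-1}*\bar\nabla h$, so \eqref{S1} and \eqref{hest} give $\|W_t\|_{C^1}\le C\tau^{1-\eps}$. By Gronwall's lemma, the maps $\Psi_t$ are uniformly bi-Lipschitz. For a smooth tensor $S$ we have $\partial_t\Psi_t^*S=-\Psi_t^*\mathcal L_{W_t}S$, and hence
$$\|\psi_k^*S-S\|_{C^0}\le C\tau^{1-\eps}\|S\|_{C^1}.$$
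Apply this to $S=g(t_k)$ and to $S=\Rm(g(t_k))$. By \eqref{hest}, the tensors $\hat g_k$ and $\Rm(\hat g_k)$ differ from these by at most $C\tau^{1-\eps}$. Since $g_k=\psi_k^*\hat g_k$ and $\Rm(g_k)=\psi_k^*\Rm(\hat g_k)$, assertion {\bf(i)} follows.
\end{proof}

\subsection{From convergence of metrics to convergence of heat flows}

\begin{proof}[Proof of Corollary \ref{cor}]
Assertion {\bf(i)} follows from Theorem \ref{main}{\bf(i)}. So does {\bf(iii)}, because the curvature of $g(t)$ is unbounded on $[0,T_{\max})$ if $T_{\max}<\infty$, see \cite{Ham82}.

For {\bf(ii)}, put $u_t=P_{t,0}u$ and $\eta=\tau^{1-\eps}$. Let $U_t$ be the continuous solution of $\partial_tU=\Delta_{g_k}U$ on the intervals $[t_k,t_{k+1}]$ with $U_0=u$, and put $w=U_t-u_t$. On such an interval, with norms taken in $L^2(\vol_{g_k})$,
$$\frac12\frac d{dt}\|w\|^2=-\|\nabla w\|^2-\int\big(\langle\nabla u_t,\nabla w\rangle_{g_k}+w\,\Delta_{g(t)}u_t\big)\,d\vol_{g_k}.$$
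The integral vanishes if $g_k$ is replaced by $g(t)$. As $\|g_k-g(t)\|_{C^0}\le C\eta$, it is bounded by $C_u\eta(\|\nabla w\|+\|w\|)$. Hence $\frac d{dt}\|w\|^2\le\|w\|^2+C_u\eta^2$. Theorem \ref{onestep}, applied to $\hat g_k$, shows that $\vol_{g_{k+1}}\le(1+C\tau)\vol_{g_k}$. Gronwall's lemma now gives $\|w\|\le C_u\eta$.
\end{proof}

We end with two examples. Let $g_S$ be the metric of the unit sphere $S^m$, $m\ge2$. By \eqref{natural}, the iterates starting from $g_S$ have the form $\lambda_kg_S$ with
$$\lambda_{k+1}=\lambda_k\,\varphi(\tau/\lambda_k),\qquad\text{where }\G_\tau(g_S)=\varphi(\tau)\,g_S.$$
Since $\Ric\ge0$, the estimate \eqref{F3} holds with $g'=g_S$. Thus $\varphi\le1$, and $\lambda_k$ is nonincreasing.

\begin{example}[The rate is optimal]\label{sphere}\rm
Let $m=3$. Test \eqref{defG} with multiples of an ambient coordinate function $u$ which vanishes at $x$. Then $P_\tau u=e^{-3\tau}u$ and $|\nabla u|^2=1-u^2$, and $u^2-\frac14$ is an eigenfunction of $-\Delta$ with eigenvalue $8$. Therefore
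$$\varphi(\tau)\ge\frac{4e^{-6\tau}}{3+e^{-8\tau}}=1-4\tau+2\tau^2+O(\tau^3).$$
Let $k\tau\le T<\frac14$ and let $\tau$ be small. By Theorem \ref{main}, $\lambda_k$ is bounded away from $0$. So $\lambda_{k+1}\ge\lambda_k-4\tau+\tau^2$, and hence $\lambda_k\ge1-4k\tau+k\tau^2$. The Ricci flow is $(1-4t)g_S$. At a fixed positive time the volumes thus differ by at least $c\tau$, which no diffeomorphism can compensate.
\end{example}

\begin{example}[Passing through a singular time]\label{collapse}\rm
On a Riemannian product the heat kernel factorizes. The solution of \eqref{phi} is then the sum of the solutions on the factors, so $\G_\tau$ acts on each factor separately. Let $M=S^m\times N$, and suppose that the Ricci flow $g_N(t)$ of the closed manifold $N$ exists on $[0,T]$ with $T>t_*=\frac1{2(m-1)}$. The Ricci flow of $M$ becomes singular at time $t_*$. Theorem \ref{main}, applied to each factor, and the monotonicity of $\lambda_k$ show that the iterates converge, uniformly on $[0,T]$, to
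$$\big(1-2(m-1)t\big)_+\,g_S\oplus g_N(t).$$
After $t_*$ the limit continues as the Ricci flow of the lower-dimensional manifold $N$.
\end{example}

\end{document}
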